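\documentclass[10pt,letterpaper]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb}

\newcommand{\un}[1]{\mathrm{\;#1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Radius profile of tapered optical fibers from the transmittance recorded during one flame pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transmittance oscillations of a fiber being tapered are commonly used to measure its waist, while the rest of its shape is inferred from a model of the heater. We show theoretically that, with a travelling flame, they give the radius all along the swept section. One scalar equation converts the beat frequency into a local radius, without fit parameter, flame calibration or knowledge of the earlier passes. We derive an explicit error bound, of second order in the draw per pass, the flame fluctuations and the fiber nonuniformity, which holds for any viscosity profile in the hot zone.
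\end{abstract}

\section*{Introduction}

Sub-wavelength tapered fibers are used to excite whispering gallery modes \cite{Knight97} and to trap atoms \cite{Vetsch10}. In both cases the local radius sets the effective index and the evanescent field. Orucevic, Lef\`evre-Seguin and Hare \cite{Orucevic07} showed that the waist can be followed on the spectrogram of the transmittance, assuming a uniform hot zone of constant, fitted length. Their analysis was extended to flame brushing by computing the beat frequencies from the programmed shape \cite{Ravets13}. Intermodal beating \cite{Yu14} and mode cutoffs \cite{Xu17,Kang20} are now used to control the waist, and Jafari \emph{et al.} \cite{Jafari20} report 5~nm on its diameter and, through a calculated deformation rate, 6.1\% in its vicinity. Away from the waist, these methods depend on a model of the glass flow, which requires a calibration of the heater \cite{Sorensen14}. Measured profiles have come from separate experiments: contact probes \cite{Sumetsky10,Madsen16,Fatemi17}, which reach 40~pm over 0.6~mm windows \cite{Fatemi17}, imaging of Rayleigh scattering \cite{Hoffman15}, or the fit of a parametrized shape to four-wave mixing spectra \cite{Hong26}.

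In this letter we show that the flame itself can serve as the scanning probe. The beat frequency depends only on the glass that is being stretched, so that its variation during one pass maps the radius along the swept section. We obtain the conversion formula, eq.~(\ref{e:R}), and bound its error for a flame of unknown shape, eqs.~(\ref{e:slice}) and (\ref{e:main}). The frequency law of \cite{Orucevic07} is recovered as a special case. Reading the transmission while a perturbation is moved along a fiber is a known principle \cite{Margulis93,Madsen16}; here the perturbation is the drawing process. All our results are analytical, and no experiment or simulation is reported.

\section*{Taper fabrication}

We use the standard one-dimensional description of tapering \cite{Dewynne89,Sorensen14}, in the frame of the flame. The glass flows only in the hot zone $0\le x\le d$. Its axial velocity $u(x,t)$ is a nondecreasing function of $x$, equal to the clamp velocities $u_-$ for $x\le0$ and $u_+$ for $x\ge d$. The lengthening $L$ thus grows at the rate $u_+-u_-$. The velocity and the radius $r(x,t)$ are taken continuous and piecewise smooth. For a material cross-section, which we call a slice, volume conservation reads:
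\begin{equation}\label{e:volume}
 (\partial_t+u\,\partial_x)\,r=-\frac r2\,\partial_xu\ .
\end{equation}

A fixed flame corresponds to $u_-=-u_+$. In flame brushing \cite{Birks92,Baker11,Hoffman14} the pull is a sequence of passes, during each of which the fiber crosses the flame with constant velocities $0<u_-<u_+$. We define the draw $\gamma$ of the pass and an upper bound $\tau$ on the transit time of a slice by:
\begin{equation}\label{e:gamma}
 \gamma=\ln(u_+/u_-)\ ,\qquad \tau=d/u_-\ .
\end{equation}
In \cite{Ravets13}, for instance, the effective hot zone is 0.75~mm long and about 100 passes reduce the radius 250 times, so that $\gamma\approx0.1$ on average. We consider one pass, starting at $t=0$. Each slice has an unknown radius $r_\text{in}$ at $t=0$, and a radius $r_\text{out}$ once it has left the flame. A slice that leaves at time $t_e$ lies at the abscissa $z=u_+t_e$ on the resulting taper. Our goal is the function $r_\text{out}(z)$.

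For a Newtonian glass the tension is uniform along the fiber, and $\partial_xu$ is proportional to the fluidity (the inverse viscosity) divided by $r^2$. We write this as:
\begin{equation}\label{e:newton}
 \partial_xu=c(t)\,\frac{\varphi(x)\,e^{\xi(x,t)}}{r^2}\ ,\qquad \int_0^d\varphi\,dx=1\ ,\qquad \osc\xi\le\eta\ ,
\end{equation}
where ``osc'' denotes the maximum minus the minimum over the hot zone at a given time. The mean fluidity profile $\varphi\ge0$ is arbitrary and unknown. So is the factor $c(t)$, which absorbs the tension and any uniform change of viscosity. The number $\eta$ limits the changes in the \emph{shape} of the fluidity profile, whether they come from flicker or from the influence of the radius on the temperature. Finally, the nonuniformity of the incoming fiber is measured by $\omega(t)=\osc\ln r_\text{in}^2$, taken over the slices that are in the hot zone at time $t$. These slices initially occupied a length at most $d$.

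\section*{Analysis of oscillations}

Our optical model is that of \cite{Orucevic07}. Two local modes, whose propagation constants differ by $\Delta\beta(r)$, are excited and recombined in the thick transitions, which the flame no longer reaches. In between they propagate adiabatically. The transmittance then contains a term in $\cos(\Phi+\Phi_0)$, where $\Phi_0$ is constant and $\Phi=\int\Delta\beta\,dx$ is taken between two slices on either side of the swept section. A material element $dx$ lengthens at the rate $\partial_xu\,dx$ while its radius obeys eq.~(\ref{e:volume}). The spatial angular frequency of the oscillations is therefore:
\begin{equation}\label{e:freq}
 K=\frac{d\Phi}{dL}=\frac1{u_+-u_-}\int_0^dG\big(r(x,t)\big)\,\partial_xu\;dx\ ,\qquad
 G(r)=\Delta\beta-\frac r2\,\frac{d\Delta\beta}{dr}\ .
\end{equation}
Thus $K$ is an average of $G$ over the flowing glass, with a nonnegative weight. The cold parts of the taper do not contribute.

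We shall work in a range of radii $r>r_c$ where $S(r)=-r\,dG/dr$ is positive. This condition involves only the dispersion curves of a silica cylinder. Let us check that such a range exists for the $\mathrm{HE}_{11}$--$\mathrm{HE}_{12}$ beat. With $N$ the silica index, $k=2\pi/\lambda$, $U^2=r^2(N^2k^2-\beta^2)$ and $W^2=r^2k^2(N^2-1)-U^2$, the $\mathrm{HE}_{1m}$ modes satisfy \cite{SnyderLove}:
\begin{equation}\label{e:char}
\begin{split}
 \frac{J_0(U)}{UJ_1(U)}={}&\frac1{U^2}-\frac{N^2+1}{2N^2}\,Q\\
 &-\left[\Big(\frac{N^2-1}{2N^2}\,Q\Big)^2+\Big(\frac1{U^2}+\frac1{W^2}\Big)\Big(\frac1{U^2}+\frac1{N^2W^2}\Big)\right]^{1/2},
\end{split}
\end{equation}
where $Q=\mathrm K_1'(W)/[W\mathrm K_1(W)]$. The representation $\mathrm K_1(W)\propto W^{-1/2}e^{-W}\int_0^\infty e^{-s}[s+s^2/(2W)]^{1/2}ds$ shows that $Q$ is a smooth function of $1/W$, vanishing at $1/W=0$. For $1/r=0$, eq.~(\ref{e:char}) reduces to $J_0(U)=0$, whose roots $j_1=2.405$ and $j_2=5.520$ are simple. By the implicit function theorem, the solutions $U_1$ and $U_2$ are smooth in $1/r$ near zero, and:
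\begin{equation}\label{e:asympt}
 \Delta\beta=\frac{U_2^2-U_1^2}{r^2(\beta_1+\beta_2)}=\frac{C}{r^2}\,\big[1+O(1/kr)\big]\ ,\qquad C=\frac{j_2^2-j_1^2}{2Nk}\ .
\end{equation}
This expansion may be differentiated, and gives $G\simeq2C/r^2$ and $S\simeq4C/r^2>0$ at large radius. According to the curves computed in \cite{Orucevic07}, $G$ reaches its maximum only just before cutoff, so that $r_c$ is close to the cutoff radius, about 460~nm at $\lambda=775\un{nm}$.

If the hot zone is a cylinder of radius $w$, eq.~(\ref{e:freq}) gives $K=G(w)$. This is the law found in \cite{Orucevic07} for an exponential taper, and it holds however the hot-zone length varies. For any other heater one has $K\le G(w)$, where $w$ is the smallest radius in the hot zone. The radius deduced from that law is then an upper bound on the waist.

We now turn to a travelling flame. The difficulty is that the radii entering eq.~(\ref{e:freq}) belong to partly drawn glass, and that their weights are unknown. Both problems are removed by the identity:
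\[
 \frac{d}{du}\Big[u\,\Delta\beta\big(\rho\sqrt{u_+/u}\,\big)\Big]=G\big(\rho\sqrt{u_+/u}\,\big)\ ,
\]
valid for any constant $\rho$. Integrating it across the hot zone, we find for \emph{every} velocity profile:
\begin{equation}\label{e:H}
 \frac1{u_+-u_-}\int_0^dG\big(\rho\sqrt{u_+/u}\,\big)\,\partial_xu\;dx
 =\frac{u_+\Delta\beta(\rho)-u_-\Delta\beta(\rho\,e^{\gamma/2})}{u_+-u_-}\equiv H(\rho)\ .
\end{equation}
The function $H$ is known, and the left-hand side shows that it is strictly decreasing for $\rho>r_c$. We define the reconstructed radius $R(t)$ from the measured frequency by $H(R)=K$, that is:
\begin{equation}\label{e:R}
 \boxed{\ \frac{d\Phi}{dt}=u_+\,\Delta\beta(R)-u_-\,\Delta\beta\big(R\sqrt{u_+/u_-}\,\big)\ }
\end{equation}
For a steady draw this is a simple balance: in each unit of time, a length $u_-$ of thick fiber is replaced by a length $u_+$ of thin fiber. At large radius it gives $R^2\simeq C(1+e^{-\gamma})/K$. Using $K=G(w)$ instead would overestimate the outgoing radius by about $\gamma/4$, or 2.5\% for $\gamma=0.1$.

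To see what $R$ means for a nonuniform fiber, we introduce:
\begin{equation}\label{e:rho}
 \rho(x,t)=r(x,t)\sqrt{u(x,t)/u_+}\ ,
\end{equation}
which lies between $e^{-\gamma/2}r$ and $r$. We assume from now on that $r>e^{\gamma/2}r_c$ in the hot zone, so that $\rho>r_c$. By eq.~(\ref{e:freq}), $K$ is the left-hand side of eq.~(\ref{e:H}) with the constant $\rho$ replaced by $\rho(x,t)$. Since $G$ decreases, $H(\max\rho)\le K\le H(\min\rho)$. Equation~(\ref{e:R}) therefore has a unique solution above $r_c$, and:
\begin{equation}\label{e:exact}
 R(t)=\rho(x_*,t)\quad\text{for some point $x_*$ of the hot zone.}
\end{equation}

It remains to compare $\rho$ with the final radius of the same slice. Let $\psi(x,t)=\gamma^{-1}\partial_x\ln u$, which is a probability density on the hot zone. For a given slice, let $\tilde\psi(x')$ be the value of $\psi$ at $x'$ at the moment when this slice passes there. Equation~(\ref{e:volume}) gives $d\ln r/dx'=-\gamma\tilde\psi/2$ along its path, while $\ln(u_+/u)=\gamma\int_x^d\psi\,dx'$. For the slice located at $x$ at time $t$ we obtain:
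\begin{equation}\label{e:out}
 \ln\frac{r_\text{out}}{\rho(x,t)}=\frac\gamma2\int_x^d\big[\psi(x',t)-\tilde\psi(x')\big]\,dx'\ .
\end{equation}
If the velocity field is stationary the integral vanishes, and $R(t)$ is exactly the final radius of one of the slices then in the flame. In a real pull the velocity field responds both to the flame and to the fiber shape \cite{Sorensen14}, and this response has to be bounded.

\section*{Accuracy of the reconstruction}

We consider a time $t\ge\tau$, and assume that the pass continues at least until $t+\tau$. A first bound needs no hypothesis on the flame or on the rheology. Transit times lie between $d/u_+$ and $d/u_-$, so the glass now in the hot zone had an initial length of at least $e^{-\gamma}d$ and will have a final length of at most $e^{\gamma}d$. By volume conservation, one of its slices has $r_\text{in}\le e^\gamma r_\text{out}$. Since $r_\text{out}\le r\le r_\text{in}$ for each slice, eq.~(\ref{e:exact}) gives:
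\[
 e^{-\gamma/2}\min r_\text{out}\le R\le\max r_\text{in}\le e^{\gamma+\omega(t)/2}\max r_\text{out}\ .
\]
By continuity, one of these slices satisfies:
\begin{equation}\label{e:crude}
 |\ln(R/r_\text{out})|\le\gamma+\omega(t)/2\ .
\end{equation}

The flow law (\ref{e:newton}) improves this bound by one order. It implies that $\psi$ is proportional to $\varphi\,e^{\chi}$, with $\chi=\xi-\ln\rho^2$, and:
\begin{equation}\label{e:D}
 \osc\chi\le D(t)\equiv\eta+\osc\ln\rho^2\ .
\end{equation}
We need two elementary properties of a probability density $p$ proportional to $\varphi\,e^\chi$. First, since $p$ and $\varphi$ are both normalized, $e^{-\osc\chi}\varphi\le p\le e^{\osc\chi}\varphi$. Second, for any bounded function $y$:
\begin{equation}\label{e:gruss}
 \Big|\int y\,p\,dx-\int y\,\varphi\,dx\Big|\le\tfrac14\,\osc y\ \osc\chi\ .
\end{equation}
This is a form of Gr\"uss's inequality. To obtain it, interpolate with the densities proportional to $\varphi\,e^{s\chi}$, $0\le s\le1$. The derivative of the mean of $y$ with respect to $s$ is the covariance of $y$ and $\chi$, and each standard deviation is at most half the corresponding oscillation.

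Suppose that $D\le\bar D\le1$ at all the times involved. We apply eq.~(\ref{e:gruss}) to the indicator function of an interval $I$. We also apply the first property at each point of the path of a slice, using $e^{-\bar D}\ge1-\bar D$ and $e^{\bar D}\le1+(e-1)\bar D$. This gives:
\begin{equation}\label{e:two}
 \Big|\int_I(\psi-\varphi)\Big|\le\frac{\bar D}4\ ,\qquad
 -\bar D\le\int_I(\tilde\psi-\varphi)\le(e-1)\,\bar D\ .
\end{equation}

We can now show that $D$ remains small. Take the slice located at $x$ at any time $t'\ge0$. Let $x_1$ be its initial position if it started inside the hot zone, and $x_1=0$ otherwise. Integrating eq.~(\ref{e:volume}) from $x_1$ to $x$ yields:
\begin{equation}\label{e:in}
 \ln\rho^2=\ln r_\text{in}^2-\gamma+\gamma\int_0^{x_1}\!\varphi+\gamma\int_0^x(\psi-\varphi)-\gamma\int_{x_1}^x(\tilde\psi-\varphi)\ .
\end{equation}
The first integral lies between 0 and 1, and vanishes for all slices when $t'\ge\tau$. By eq.~(\ref{e:two}), the oscillations of the other two integrals are at most $\bar D/4$ and $e\bar D$. Since $e+1/4<3$, as long as $D$ has not exceeded 1 we have:
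\begin{equation}\label{e:rec}
 D(t')\le\eta+\omega(t')+\gamma\,\mathbf 1_{\{t'<\tau\}}+3\gamma\max_{[t'-\tau,\,t']}D\ ,
\end{equation}
the maximum being restricted to nonnegative times. Let us assume that during the whole pass:
\begin{equation}\label{e:hyp}
 \eta+\omega(t')+4\gamma<1\ .
\end{equation}
From eq.~(\ref{e:rho}), $D(0)\le\eta+\omega(0)+\gamma<1$. If $D$ reached 1, eq.~(\ref{e:rec}) at the first such instant would contradict eq.~(\ref{e:hyp}). Hence $D<1$ throughout.

Now choose an integer $n\ge1$ with $n\tau\le t$, and let $\bar\omega$ be the maximum of $\omega$ on $[t-n\tau,t+\tau]$. Let $m_j$ be the maximum of $D$ on $[t-j\tau,t+\tau]$. Equation~(\ref{e:rec}) gives $m_j\le\eta+\bar\omega+3\gamma\,m_{j+1}$ for $j<n$, and $m_n<1$. Therefore:
\begin{equation}\label{e:eps}
 m_0\le\varepsilon\equiv\frac{\eta+\bar\omega}{1-3\gamma}+(3\gamma)^n\ .
\end{equation}
The last term is the memory of the start of the pass, and it decays geometrically with the distance travelled. Inserting eq.~(\ref{e:two}) with $\bar D=m_0$ in eq.~(\ref{e:out}), we find for every slice in the hot zone:
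\begin{equation}\label{e:all}
 |\ln(r_\text{out}/\rho)|\le\frac\gamma2\Big(e-\frac34\Big)m_0\le\gamma\varepsilon\ .
\end{equation}
Together with eq.~(\ref{e:exact}), this shows that \emph{one of the slices in the flame at time $t$ has a final radius such that}:
\begin{equation}\label{e:slice}
 |\ln(R(t)/r_\text{out})|\le\gamma\,\varepsilon\ .
\end{equation}

The position of this slice is known only to within a flame width. We now show that, to first order, this uncertainty is a rigid translation of the whole profile. Subtract eq.~(\ref{e:H}), written for $R$, from eq.~(\ref{e:freq}), and apply the mean value theorem to $G$ as a function of $\ln r$:
\begin{equation}\label{e:mean}
 \int_0^d\ln\frac{\rho(x,t)}{R}\;S\big(\bar r(x)\big)\,\partial_xu\;dx=0\ ,
\end{equation}
where $\bar r(x)$ lies between $\min\rho$ and $e^{\gamma/2}\max\rho$. Thus $\ln R$ is the mean of $\ln\rho$ with a weight proportional to $S(\bar r)\,u\,e^\chi\varphi$. Let $M$ be the maximum of $|d\ln S/d\ln r|$ on this range of radii; it tends to 2 at large radius. The logarithm of $S(\bar r)\,u\,e^\chi$ oscillates by at most $M(\gamma+\varepsilon)/2+\gamma+\varepsilon$, and $\osc\ln\rho\le(\varepsilon-\eta)/2$. Equation~(\ref{e:gruss}) then gives:
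\[
 \Big|\ln R-\int_0^d\varphi\,\ln\rho\;dx\Big|\le\frac{2+M}{16}\,(\gamma+\varepsilon)(\varepsilon-\eta)\ .
\]
By eq.~(\ref{e:all}), replacing $\rho$ by the final radius of the same slice costs at most $\gamma\varepsilon$. The slice at $x$ leaves the flame after a delay between $(d-x)/u_+$ and $(d-x)/u_-$, so its final abscissa differs from $u_+t+d-x$ by at most $(e^\gamma-1)d$. Denoting by $\Lambda$ the maximum of $|d\ln r_\text{out}/dz|$ over these slices, we arrive at our main result. \emph{Under condition (\ref{e:hyp}), and for any fluidity profile $\varphi$}:
\begin{equation}\label{e:main}
 \boxed{\ \begin{gathered}
 \Big|\ln R(t)-\int_0^d\varphi(x)\,\ln r_\text{out}(u_+t+d-x)\;dx\Big|\le E\ ,\\
 E=\gamma\varepsilon+\frac{2+M}{16}\,(\gamma+\varepsilon)(\varepsilon-\eta)+(e^\gamma-1)\,\Lambda d\ .
 \end{gathered}\ }
\end{equation}
The pulling rig is thus a profilometer whose response function is the fluidity profile of its own flame, and every term of $E$ is a product of two small quantities. Let $\bar x$ and $\sigma\le d/2$ be the centroid and the rms width of $\varphi$. For a twice differentiable profile, Taylor's formula about $\bar x$ gives the pointwise form:
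\begin{equation}\label{e:point}
 \Big|\ln\frac{R(t)}{r_\text{out}(u_+t+d-\bar x)}\Big|\le E+\frac{\sigma^2}2\,\max\Big|\frac{d^2\ln r_\text{out}}{dz^2}\Big|\ .
\end{equation}
The unknown offset $d-\bar x$ is constant during the pass, and does not distort the shape. Neither symmetry nor monotonicity of the taper has been assumed.

Little more can be extracted from this beat frequency unless the flame is known. In the limit of an infinitely narrow flame eq.~(\ref{e:R}) is exact, so the recorded $K(t)$ is also produced by such a flame delivering the profile $R(z/u_+)$. A method that uses only $K(t)$ and $u_\pm$ gives the same answer for this pull and for the actual one. On one of the two, its error is at least half the difference between the two profiles, which is the error of eq.~(\ref{e:R}).

The reconstruction requires the fiber to be multimode at the probe wavelength. Thinner tapers can be reached with a shorter probe wavelength, or by adding a few passes after the measured one. Indeed $\ln(r_\text{out}/r_\text{in})=-(\gamma/2)\int_0^d\tilde\psi\,dx$ differs from $-\gamma/2$ by at most $\gamma\varepsilon$, according to eq.~(\ref{e:two}), so each further pass adds at most $\gamma\varepsilon$ to the error on a given slice. This estimate also shows what is gained over a prediction from the clamp motion alone. Summed over a whole pull from $r_0=62.5\un{\mu m}$ to $r=0.5\un{\mu m}$ at the same $\varepsilon$, it guarantees only $2\varepsilon\ln(r_0/r)\approx10\,\varepsilon$. For $\gamma=0.1$, the bound (\ref{e:slice}) is about a hundred times smaller.

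\begin{table}[hbt]\centering
\caption{Bound $E$ of eq.~(\ref{e:main}) for $\Lambda d=0.004$, $\bar\omega=0.008$, $n=4$ and $M=2$. The last two lines use the large-radius law with $K=2\un{rad/\mu m}$ ($R\approx1\un{\mu m}$ at 775~nm) and a window covering 0.75~mm of taper.}\label{t:bound}
\begin{tabular}{llll}
\hline
Draw $\gamma$ & 0.10 & 0.05 & 0.02\\
\hline
$E$ for $\eta=0.01$ & 0.46\% & 0.15\% & 0.06\%\\
$E$ for $\eta=0.05$ & 1.15\% & 0.42\% & 0.16\%\\
Fringes in the window & 23 & 12 & 5\\
Error on $R$ for 0.02~rad of phase error & 0.007\% & 0.014\% & 0.034\%\\
\hline
\end{tabular}
\end{table}

Table~\ref{t:bound} evaluates the bound for a radius that varies by up to 0.4\% per flame width. For comparison, the waist mapped in \cite{Fatemi17} varies by 2.4\% over 10~mm. The values of $\eta$ are illustrative, and $M$ increases as $r$ approaches $r_c$. In practice $K$ is obtained as a ratio $\Delta\Phi/\Delta L$ over a finite window. By the mean value theorem this ratio equals $K$ at some instant of the window, so the bounds still hold, with the window length added to the axial uncertainty. The window must also be long enough to separate the chosen beat from the others. At large radius, a small relative error on $K$ produces half that relative error on $R$. The last line of table~\ref{t:bound} therefore also gives the effect of a 10~nm error on $\Delta L$.

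The bound $E$ does not include departures from the model. Sagging or elastic stretching of the fiber acts as an error on $\Delta L$. Heating changes the silica index by about 1\%, which adds to $\Phi$ an offset of the order of 20~rad for 2~mm of warm fiber at $R\approx1\un{\mu m}$. This offset cancels exactly in a steady draw, which is why eq.~(\ref{e:R}) contains the dispersion of the \emph{cold} fiber. However, a 1\% change of the offset across the window would be ten times the phase error assumed in table~\ref{t:bound}. Such errors scale as $1/\gamma$, whereas $E$ grows with $\gamma$, so the best draw will depend on the apparatus.

\section*{Conclusion}

We have shown that the transmittance recorded at one wavelength during one flame pass determines the radius along the swept section, with an axial resolution set by the flame. Only the two clamp velocities and the dispersion curves of the fiber are needed. Transmittance monitoring is thereby extended from the waist to the profile, and no longer depends on a calibrated hot zone. Within the usual flow and local-mode models, the result differs from the flame-averaged profile by a second-order quantity, at most 0.15\% in our example with a 5\% draw and 1\% flame fluctuations. This figure is a theoretical bound and excludes instrumental errors. The accuracy reached on a real rig could be measured by comparing eq.~(\ref{e:R}) with a near-field map of the same taper.

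\end{document}
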